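\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Non-existence of bounded entropy solutions near equilibrium for maximum entropy moment systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for Levermore's maximum entropy moment systems. We prove that every such system of order at least four, in one or three dimensions, has smooth initial data in the interior of its domain, arbitrarily close to a Maxwellian, for which no bounded entropy solution survives beyond an arbitrarily short time. For the 5-, 14- and 21-moment systems with BGK collisions or cutoff Maxwell molecules, we prove that no bounded entropy solution exists on any time interval if the initial state is a local Maxwellian whose temperature gradient is nonzero almost everywhere. The degenerate moments found by Junk therefore obstruct the dynamics, even when shocks are allowed. \\ \\
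{\bf Keywords:} moment closure, entropy minimization, Junk singularity, hyperbolic balance laws, relative entropy, non-existence
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for the maximum entropy moment systems of gas dynamics,
\begin{equation}\label{sys}
\partial_t\av{mf}+\nabla_x\cdot\av{vmf}=\av{mQ(f)}\qquad\text{for all } m\in\M .
\end{equation}
The position $x$ lies in the torus $\T^d=(\R/2\pi\mathbb Z)^d$ with $d\in\{1,3\}$, brackets denote integration over the velocity $v\in\R^d$, $Q$ is a collision operator, and $\M$ is a finite-dimensional space of polynomials in $v$. The highest degree $N$ that occurs in $\M$ is the order of the system. The equations are closed by the ansatz
\begin{equation}\label{ansatz}
f(t,x,v)=\exp P(t,x,v),\qquad P(t,x,\cdot)\in\M,
\end{equation}
which minimizes the entropy $\av{f\ln f-f}$ among all distributions with the same moments.

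The closure \eqref{ansatz} comes from extended thermodynamics \cite{Dreyer,MR} and was organized into a hierarchy by Levermore \cite{Levermore}. It keeps the distribution positive, dissipates entropy, and makes \eqref{sys} symmetric hyperbolic in the interior of its domain. Smooth data with values in that interior therefore have smooth solutions for a short time. The systems of order two are the Euler equations and the Gaussian closure. Heat conduction first appears at order four, with 5 moments if $d=1$ and with 14, 21, 26 or 35 moments in the usual three-dimensional models.

Beyond order two the closure has a well-known defect. Junk \cite{Junk98} showed for the 5-moment system that some moment vectors of positive distributions are \emph{degenerate}, in the sense that no function \eqref{ansatz} reproduces them. He also showed that the Maxwellians lie on the boundary of the domain and that the flux is unbounded near them. The degenerate set was analyzed for general systems in \cite{Junk00,JU,Schneider,HLT}. Hauck, Levermore and Tits \cite{HLT} showed under suitable hypotheses that it is small in both topology and measure, and they pointed to invariance of the non-degenerate set under \eqref{sys} as one possible way to justify the closure. There is evidence against this possibility. Dreyer, Junk and Kunik \cite{DJK} found that moments of explicit kinetic solutions near equilibrium lead to arbitrarily large characteristic speeds, and simulations use a limiter near the degenerate set \cite{MT,BKMM}. On the other hand, a linearized 14-moment problem is well posed \cite{LP}, and the singular flux has been used to advantage in shock computations \cite{MT}. To our knowledge, it has not been decided whether the nonlinear system can be solved near equilibrium. A weak solution need not follow the kinetic one, and it might avoid a null set of states by forming shocks or by oscillating.

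We show that it cannot do so within the class of bounded entropy solutions. This class is given in Definition~\ref{def:sol}. It requires some $L^\infty$ bound, of any size, on the densities and fluxes. It requires no regularity, no symmetry and no distance from the degenerate set. There are two results. The first, Theorem~\ref{thm:loceq}, concerns the 5-, 14- and 21-moment systems with a collision frequency that is bounded in $v$. It says that a smooth local Maxwellian with $\nabla\theta\ne0$ almost everywhere is the initial value of no such solution, however short the time interval. This includes every non-constant analytic temperature $\theta$. The second, Theorem~\ref{thm:all}, concerns every admissible system of order $N\ge4$ and includes hard sphere collisions. It gives data in the interior of the domain, as close to a constant Maxwellian as we like, whose solution is smooth up to a small time $T$ and has no continuation past $T$. In one dimension, the bound on the flux in the second result can be replaced by Lipschitz continuity in time with values in $L^1$.

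The proofs start from the observation, due to Junk \cite{Junk98} and illustrated in \cite{BGM}, that near the degenerate set the ansatz consists of a regular bulk and a light, fast tail. We identify one moment whose excess can be stored only in the tail, and we show that the tail travels in the direction of the heat flux, or of its analogue of order $N-1$. Where that flux converges, the bulk produces an excess and the tail carries it further inward. A solution with bounded fluxes cannot hold what accumulates. We make this argument rigorous for weak solutions by combining a weighted balance for that moment with the relative entropy method of Dafermos and DiPerna \cite{Dafermos,DiPerna}, applied to a reference exponent that lies \emph{outside} the domain of the closure.

Section~\ref{sec2} fixes the moment spaces, the collision operators and the notion of solution. Section~\ref{sec3} contains the estimates on the bulk and the tail. We treat local equilibrium data in Section~\ref{sec4} and systems of arbitrary order in Section~\ref{sec5}.

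\section{The structure of the moment systems}\label{sec2}

We use the notation
\[
h(z)=z\ln z-z,\qquad D=\partial_t+v\cdot\nabla_x,\qquad \|f\|_j=\av{(1+|v|)^j|f|}.
\]
The homogeneous part of degree $j$ of a polynomial $p$ is $p_j$, and
$\|p\|=\sum_j\max_{|\omega|=1}|p_j(\omega)|$. The first coordinate vector is $e_1$. If $d=3$, we write $\omega'=(\omega_2,\omega_3)$.

\subsection{The moment spaces}

Throughout, $\M$ is admissible in the sense of \cite{Levermore} and has order greater than two.

\begin{ass}\label{ass:M}
The space $\M$ contains $1$, $v_i$ and $|v|^2$, and is invariant under translations and orthogonal transformations of $v$. The set $\M_c=\{P\in\M : e^P\in L^1\}$ has nonempty interior, and $N>2$.
\end{ass}

We say that $\M$ is of \emph{type I} if $p_N$ is a multiple of $|v|^N$ for every $p\in\M$. In that case we set $Y=0$. Otherwise $\M$ is of \emph{type II}. The 14- and 21-moment spaces and all one-dimensional spaces are of type I. The 26- and 35-moment spaces are of type II.

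\begin{lem}\label{lem:space}
The order $N$ is even. Every $P\in\M_c$ satisfies $P_N\le0$, and the interior $\M_c^\circ$ consists of those $P$ with $P_N<0$ on the unit sphere. The space $\M$ contains $|v|^N$, $|v|^{N-2}$, $v_i|v|^{N-2}$ and all quadratic polynomials. If $\M$ is of type II, it contains a homogeneous polynomial $Y$ of degree $N$ with
\begin{equation}\label{Y}
c|\omega'|^2\le Y(\omega)\le C|\omega'|^2\qquad(|\omega|=1).
\end{equation}
\end{lem}

\begin{proof}
If $P_N$ is positive somewhere, then $P\to\infty$ in an open cone and $P\notin\M_c$. Since $\M_c$ has interior points, it contains some $P$ with $P_N\ne0$. Thus $N$ is even, and the orthogonal average of $P$ is a radial element of $\M$ of degree $N$. By translation invariance, $\M$ is closed under differentiation. If $d=1$, it follows that $\M$ consists of all polynomials of degree at most $N$.

Let $d=3$, and let $H_l$ be the homogeneous harmonic polynomial of degree $l$ whose restriction to the sphere is the Legendre polynomial in $\omega_1$. From
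$\Delta(H_l|v|^{2j})=2j(2j+2l+1)H_l|v|^{2j-2}$
we obtain, for any polynomial $\chi$ of one variable,
\begin{equation}\label{graded}
H_l\,\chi(|v|^2)\in\M\quad\Longrightarrow\quad H_l|v|^{2j}\in\M\ \text{ for } 0\le j\le\deg\chi .
\end{equation}
Taking $l=0$ and then differentiating gives the listed elements of $\M$. The description of $\M_c^\circ$ follows by adding small multiples of $|v|^N$.

In type II, some $p_N$ has a nonzero spherical harmonic component of even order $l\ge2$. After a rotation, this component does not vanish at $e_1$. Projection onto order $l$ and averaging about the $e_1$-axis are weighted averages over rotations, so they preserve $\M$. They produce an element $H_l\chi(|v|^2)$ of degree $N$. By \eqref{graded}, $Y=|v|^N-H_l|v|^{N-l}$ belongs to $\M$. It satisfies \eqref{Y} because the Legendre polynomial is less than one on $(-1,1)$ and equals one, with nonzero derivative, at $\pm1$.
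\end{proof}

\subsection{Collision operators and entropy solutions}

The following conditions on $Q$ are also in force throughout.

\begin{ass}\label{ass:Q}
The operator $Q$ commutes with translations and orthogonal transformations of $v$, vanishes at zero and at Maxwellians, and satisfies $\av{Q(f)\ln f}\le0$. There is $\gamma\in\{0,1\}$, with $\gamma=0$ if $d=1$, such that each functional $f\mapsto\av{mQ(f)}$, $m\in\M$, has two properties. It is bounded on every set $\{f\ge0:\|f\|_{N+\gamma}\le K\}$. It is $C^\infty$ with respect to $\|\cdot\|_{N+\gamma}$ on the open set where the density $\rho$ and the temperature $\theta$ are positive.
\end{ass}

The BGK operator $\nu(\rho,\theta)(M_f-f)$, with $M_f$ the Maxwellian of $f$ and a smooth frequency $0\le\nu\le C(1+\rho+\rho\theta)$, satisfies this with $\gamma=0$. Indeed, its moments are smooth functions of those of $f$, and $\|M_f\|_N\le C\|f\|_N$ by Jensen's inequality. The assumption also holds for a Boltzmann operator whose kernel has angular integral at most $C(1+|v-v_*|)^\gamma$, since $\av{mQ(f)}$ is then a bounded quadratic form. This covers cutoff Maxwell molecules ($\gamma=0$) and hard spheres ($\gamma=1$).

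\begin{defn}\label{def:sol}
A measurable function $f$ is a bounded entropy solution on $[0,T)$ with initial value $f^0$ if the following hold.
\begin{itemize}
\item[(i)] For almost every $(t,x)$, either $f=e^P$ with $P\in\M_c$, or $f=0$.
\item[(ii)] For some $K<\infty$ and almost every $(t,x)$,
\begin{equation}\label{K}
\|f\|_N+\Phi(f)+|\av{h(f)}|+|\av{vh(f)}|\le K,
\end{equation}
where $\Phi(f)=|\av{v^{N+1}f}|$ if $d=1$ and $\Phi(f)=\av{|v|^{N+1}f}$ if $d=3$.
\item[(iii)] The equations \eqref{sys} and the inequality
\begin{equation}\label{ent}
\partial_t\av{h(f)}+\nabla_x\cdot\av{vh(f)}\le\av{Q(f)\ln f}
\end{equation}
hold in the sense of distributions on $[0,T)\times\T^d$, with initial value $f^0$.
\end{itemize}
\end{defn}

The right-hand side of \eqref{ent} is understood to be zero at vacuum. If $m(t,x)$ is a smooth function with values in $\M$, then \eqref{sys} gives
\begin{equation}\label{test}
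\partial_t\av{mf}+\nabla_x\cdot\av{vmf}=\av{mQ(f)}+\av{fDm}.
\end{equation}
We also need a lower bound on the relative entropy. If $g=e^G$ and $G\in\M_c$ ranges over a compact set, then
\begin{equation}\label{coer}
\av{f\ln(f/g)-f+g}\ge c\min\{\|P-G\|^2,1\},
\end{equation}
where the minimum is read as $1$ if $f=0$. To see this, put $p=P-G$. The integrand $g(pe^p-e^p+1)$ is nonnegative. Its integral over the unit ball is at least $c\|p\|^2$ for $\|p\|\le1$, and increases along rays from $p=0$.

The next lemma is the classical weak--strong uniqueness principle \cite{Dafermos,DiPerna}. We give the proof because the weak solution may take values on the boundary of the domain.

\begin{lem}\label{lem:unique}
Let $\tilde f=e^{\tilde P}$ solve \eqref{sys}, with $\tilde P\in C^\infty([0,T)\times\T^d;\M_c^\circ)$. Then every bounded entropy solution on $[0,T)$ with the same initial value equals $\tilde f$ almost everywhere.
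\end{lem}

\begin{proof}
We work on $[0,T_1]$ with $T_1<T$. By \eqref{ent} and \eqref{test}, for almost every $t$,
\[
\int\av{f\ln(f/\tilde f)-f+\tilde f}\,dx\le\int_0^t\!\!\int\Big(\av{(\ln f-\tilde P)Q(f)}-\av{(f-\tilde f)D\tilde P}\Big)dx\,ds .
\]
The integrand on the right is bounded above, by \eqref{K} and Assumption~\ref{ass:Q}. In a uniform neighborhood of $\tilde P$ it is a smooth function of $P$. It vanishes at $P=\tilde P$, and so does its derivative $m\mapsto\av{m(Q(\tilde f)-D\tilde f)}$. It is therefore at most $C\min\{\|P-\tilde P\|^2,1\}$. The claim follows from \eqref{coer} and Gronwall's lemma.
\end{proof}

\section{The ansatz near the boundary of its domain}\label{sec3}

The estimates in this section are pointwise in $(t,x)$, apart from the last one. Fix $\kappa>0$. We call $g=e^G$, with $G\in\M$, a \emph{base state} if $G+\kappa Y$ has degree $N-2$ and $k:=-G_{N-2}$ is positive on the unit sphere. For the 5-, 14- and 21-moment systems the base states are the Gaussians. We let $G$ range over a compact set of such exponents, and we consider distributions $f$ as in Definition~\ref{def:sol}(i) that satisfy \eqref{K}. Positive constants $c$ and $C$ may depend on $\M$, $Q$, $\kappa$, this compact set and $K$.

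Let $\phi\in\M$ be the unique polynomial with $\phi_N(e_1)=1$ that is orthogonal in $L^2(g\,dv)$ to the hyperplane $\{m\in\M:m_N(e_1)=0\}$. Thus
\begin{equation}\label{phi}
\av{\phi mg}=n\,m_N(e_1)\quad\text{for all }m\in\M,\qquad n=\av{\phi^2g}>0 .
\end{equation}
Let $a\in\R^d$, with $a$ parallel to $e_1$ in type II, and define
\begin{equation}\label{ref}
\bar p=(a\cdot v)|v|^{N-2},\qquad \bar P=G+\bar p,\qquad \bar f=g\Big(1+\bar p+\frac{\bar p^2}{2}+\frac{\bar p^3}{6}\Big).
\end{equation}
For $a\ne0$ the function $e^{\bar P}$ is not integrable, and $\bar f$ takes its place.

We will choose a large $s_0>1$, then small $\varepsilon_0,\varepsilon_1\in(0,1/2)$, and finally a small $a_0\le\varepsilon_0$. We always assume that $|a|\le a_0$. We call $f$ \emph{near} if $f=e^P=ge^p$ with $\|p\|\le\varepsilon_0$, and \emph{far} otherwise. For near $f$, we define a distance and a tail region by
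\[
\delta=\|p-\bar p\|,\qquad \cT=\{v:|v|\ge s_0,\ P(v)\ge-k(v)/4\}.
\]
For far $f$, we set $\delta=1$ and $\cT=\emptyset$. In both cases let
\[
R=\int_\cT|v|^Nf\,dv,\qquad Z=\int_\cT|v|^{N+1}f\,dv,\qquad J=\int_\cT v\phi f\,dv .
\]

\subsection{The location of the tail}

For near $f$ we write
\[
A=-P_N=\kappa Y-p_N\ge0,\qquad b=p_{N-1},\qquad B=\|b\|\le\min\{\varepsilon_0,|a|+\delta\}.
\]

\begin{lem}\label{lem:tail}
The parameters can be chosen so that every near $f$ has the following properties, with constants that do not change when $\varepsilon_0$ is decreased.
\begin{itemize}
\item[(i)] Outside $\cT$ we have $f\le Ce^{-c|v|^2}$.
\item[(ii)] If $v=s\omega\in\cT$ with $s=|v|$, then
\begin{equation}\label{tail}
b(\omega)s\ge A(\omega)s^2+\tfrac12k(\omega),\quad Y(\omega)\le C(A(\omega)+\delta^2),\quad \tfrac12s^N\le\phi(v)\le2s^N .
\end{equation}
\item[(iii)] We have $Z\le C$, $R\le CBZ$ and $\int_\cT|v|^{N-1}f\,dv\le CBR$.
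\item[(iv)] If $\delta\le\varepsilon_1|a|$, then $a\cdot v\ge c|a||v|$ on $\cT$.
\end{itemize}
\end{lem}

\begin{proof}
Statement (i) follows from the definition of $\cT$, since $N-2\ge2$. If $s_0$ is large and $\varepsilon_0$ is small, then for $s\ge s_0$,
\begin{equation}\label{ray}
P(s\omega)=s^{N-2}\big(-A(\omega)s^2+b(\omega)s-\vartheta k(\omega)\big),\qquad \vartheta=\vartheta(s,\omega)\in[\tfrac34,\tfrac54].
\end{equation}
This gives the first inequality in \eqref{tail}. It implies that on $\cT$,
\begin{equation}\label{cons}
b(\omega)>0,\qquad s\ge c/B,\qquad A(\omega)s\le B,\qquad b(\omega)^2\ge2A(\omega)k(\omega).
\end{equation}
In particular $\cT$ is empty if $B=0$, so we may assume that $B>0$.

The second inequality in \eqref{tail} is trivial in type I. In type II we have $p_N(\pm e_1)=P_N(\pm e_1)\le0$ and $\|p_N\|\le\delta$. Hence
$\kappa Y(\omega)\le A(\omega)+C\delta|\omega'|$, and the inequality follows from \eqref{Y}. Together with \eqref{cons}, it shows that $|\omega'|\le C\varepsilon_0$ on $\cT$ in type II. In both types, therefore, $\phi(v)=s^N(1+O(\varepsilon_0))$ on $\cT$. This proves (ii).

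If $d=3$, then $Z\le K$. If $d=1$, then $\cT$ lies on the half-line where $b>0$, so $Z=|\int_\cT v^{N+1}f\,dv|\le K+C$ by (i). The other bounds in (iii) follow from $s\ge c/B$.

To prove (iv), note that $|b(\omega)-a\cdot\omega|\le\delta$. In type II we have $a\cdot\omega>-\delta\ge-|a|/2$ and $|a\cdot\omega|=|a||\omega_1|\ge|a|/2$ on $\cT$, so $a\cdot\omega\ge|a|/2$.

In type I, $A$ is constant on the unit sphere. Let $k^*$ be the maximum of $k$ there. We claim that $A\ge B^2/(144k^*)$. Otherwise \eqref{ray} gives $P>0$ on the set
\[
\{s\omega:\ b(\omega)\ge B/2,\ \ 6k^*/B\le s\le12k^*/B\}.
\]
The odd polynomial $b$ has maximum $B$ and gradient at most $CB$ on the sphere, so this set has volume at least $cB^{-d}\ge c\varepsilon_0^{-d}$. For small $\varepsilon_0$ this contradicts $\av f\le K$, and the claim follows. By \eqref{cons}, $b(\omega)\ge cB$ on $\cT$. Thus $a\cdot\omega\ge c(|a|-\delta)-\delta$, which gives (iv) for small $\varepsilon_1$.
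\end{proof}

\subsection{Moments and entropy}

For near $f$, Taylor's formula gives $|f-g(1+p)|\le\frac12p^2\max\{f,g\}$. We use this outside $\cT$. On $\cT$ we use $|v|\ge c/B$ and the Gaussian decay of $g$. The result is
\begin{equation}\label{bulk}
\|f\one_{\cT^c}-g(1+p)\|_{N+1}\le C\|p\|^2 .
\end{equation}

\begin{lem}\label{lem:mom}
Whether $f$ is near or far, and for every $m\in\M$,
\begin{gather}
R+\|f-g\|_N\le C(|a|+\delta),\qquad \|f-\bar f\|_N\le C(\delta+R+|a|^2),\label{m1}\\
|\av{m(Q(f)-Q(g))}|\le C\|m\|\,(|a|+\delta+\gamma Z),\label{m2}\\
\av{\phi f}\le2R+C(|a|^2+\delta^2),\label{m3}\\
|\av{v\phi f}-\av{v\phi g(1+\bar p)}-J|\le C(\delta+|a|^2),\label{m4}\\
a\cdot J\ge c(R+|a|Z)-C\delta\one_{\{\delta>\varepsilon_1|a|\}}.\label{m5}
\end{gather}
\end{lem}

\begin{proof}
For far $f$ we have $\delta=1$ and $R=Z=|J|=0$, so everything follows from \eqref{K} and Assumption~\ref{ass:Q}. Let $f$ be near. Then $\|p\|\le|a|+\delta$. The bounds \eqref{m1} and \eqref{m4} follow from \eqref{bulk} and Lemma~\ref{lem:tail}(iii), and so does $\|f-g\|_{N+1}\le C(|a|+\delta+Z)$.

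The left-hand side of \eqref{m2} is at most $C\|m\|\|f-g\|_{N+\gamma}$. This holds by smoothness if $\|f-g\|_{N+\gamma}$ is small, and by boundedness otherwise. Hence \eqref{m2} holds. Next, \eqref{phi} and \eqref{bulk} give
\begin{equation}\label{phif}
\av{\phi f}=n\,p_N(e_1)+\int_\cT\phi f\,dv+O(\|p\|^2).
\end{equation}
Since $p_N(e_1)=P_N(e_1)\le0$, we obtain \eqref{m3}.

If $\delta\le\varepsilon_1|a|$, then Lemma~\ref{lem:tail} gives $a\cdot J\ge c|a|Z$ and $R\le C|a|Z$. If $\delta>\varepsilon_1|a|$, then $|a\cdot J|+R+|a|Z\le C(|a|+\delta)\le C\delta$. This proves \eqref{m5}.
\end{proof}

Inequality \eqref{m3} says that, to first order, only the tail can make $\av{\phi f}$ positive. Inequality \eqref{m5} says that the tail moves along $a$, unless $P$ differs appreciably from $\bar P$. To control that difference we use
\[
\cH=h(f)-\bar Pf+\bar f,\qquad \cE=\av{\cH},\qquad \cF=\av{v\cH}.
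\]

\begin{lem}\label{lem:ent}
If $\varepsilon_0$ and then $a_0$ are small enough, then
\begin{equation}\label{e1}
\cE\ge c\delta^2-C|a|^2R-C|a|^4,\qquad |\cE|+|\cF|\le C(\delta^2+|a|R+|a|^4).
\end{equation}
If moreover $f$ is a bounded entropy solution and $G$ and $a$ are smooth in $(t,x)$, then
\begin{equation}\label{e2}
\partial_t\cE+\nabla_x\cdot\cF\le C\delta q-\av{(f-\bar f)D\bar P}-\tfrac16\av{g\bar p^3D\bar p},
\end{equation}
where $q=\max\{|\av{mQ(f)}|:m\in\M,\ \|m\|\le1\}$.
\end{lem}

\begin{proof}
Let $f$ be near. We divide the velocity space into three regions.

\emph{Region 1: $v\notin\cT$ and $|\bar p(v)|\le1$.} Here $\bar f=e^{\bar P}+O(g\bar p^4)$ and $e^{\bar P}\le eg$. Therefore
\[
\cH=\tfrac12(P-\bar P)^2e^{\xi}+O(g\bar p^4)
\]
for some $\xi$ between $P(v)$ and $\bar P(v)$, and $e^\xi\le Ce^{-c|v|^2}$. The contribution to $|\cE|+|\cF|$ is at most $C(\delta^2+|a|^4)$. The region contains the unit ball, where $e^\xi\ge c$, so its contribution to $\cE$ is at least $c\delta^2-C|a|^4$.

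\emph{Region 2: $v\notin\cT$ and $|\bar p(v)|>1$.} Here $|\cH|\le C\bar p^4(1+|v|)^{3N}e^{-c|v|^2}$, so both contributions are $O(|a|^4)$.

\emph{Region 3: $v=s\omega\in\cT$.} Since $s\ge c/B$, the term $\bar f$ contributes at most $CB^4\le C(|a|^4+\varepsilon_0^2\delta^2)$ in absolute value. By \eqref{tail}--\eqref{cons} and the definition of $\cT$,
\[
|P|+s^{N-2}\le CBs^{N-1},\qquad Y(v)\le C(Bs^{N-1}+\delta^2s^N).
\]
It follows that $|\cH-\bar f|\le C\big((|a|+\delta)s^{N-1}+\delta^2s^N\big)f$. Using Lemma~\ref{lem:tail}(iii), we find
\begin{align*}
\int_\cT|\cH-\bar f|\,dv&\le C(|a|^2+\delta^2)R\le C|a|^2R+C\varepsilon_0\delta^2,\\
\int_\cT|v||\cH-\bar f|\,dv&\le C(|a|+\delta)R+C\delta^2\le C(|a|R+\delta^2).
\end{align*}
The last step uses that $R\le C\delta$ when $\delta\ge|a|$. Adding the three regions and fixing $\varepsilon_0$ small proves \eqref{e1} for near $f$.

For far $f$, both $\cE$ and $\cF$ are bounded by \eqref{K}. Also $\cE$ differs from the left-hand side of \eqref{coer} by $O(|a|)$. Thus $\cE\ge c$ if $a_0$ is small, and \eqref{e1} holds again.

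To obtain \eqref{e2}, subtract \eqref{test} with $m=\bar P$ from \eqref{ent}, and add the integral of the identity $D\bar f=\bar fD\bar P-\frac16g\bar p^3D\bar p$. The collision term is $\av{(\ln f-\bar P)Q(f)}$. For near $f$ it is at most $\delta q$. For far $f$ it is at most $-\av{\bar PQ(f)}\le Cq$.
\end{proof}

\section{Non-existence for local equilibrium data}\label{sec4}

In this section $N=4$, the space $\M$ is of type I, and $\gamma=0$. The initial value is a smooth local Maxwellian,
\begin{equation}\label{locmax}
f^0=\frac{\rho(x)}{(2\pi\theta(x))^{d/2}}\exp\Big(-\frac{|v-u(x)|^2}{2\theta(x)}\Big),\qquad \rho>0,\quad\theta>0,
\end{equation}
and we put $\beta=1/\theta$. The reference exponent is the first-order approximation of free transport,
\[
\bar P=(1-t\,v\cdot\nabla_x)\ln f^0=G+(a\cdot v)|v|^2,\qquad a=\frac t2\nabla\beta .
\]
Here $G$ is quadratic in $v$. For $t$ in a small interval $[0,t_0]$, the functions $g=e^G$ form a compact family of Gaussians, and $|a|\le a_0$. Suppose that $f$ is a bounded entropy solution with initial value $f^0$, and set
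\[
E(t)=\int\delta^2\,dx,\qquad \cR(t)=\int R\,dx .
\]
All statements about $f$ below are meant for almost every sufficiently small $t$.

\begin{lem}\label{lem:E}
We have $E(t)\le Ct^3$, $\cR(t)\le Ct$ and
\begin{equation}\label{hardy}
\int_0^t\frac{E(s)}{s^3}\,ds\le Ct^2+C\int_0^t\frac{\cR(s)}{s}\,ds .
\end{equation}
\end{lem}

\begin{proof}
Since $Q(f^0)=0$ and $\|g-f^0\|_4\le Ct$, the bound \eqref{m2} gives $q\le C(t+\delta)$. The polynomial $D\bar P=-t(v\cdot\nabla_x)^2\ln f^0$ has degree at most four, and $\cE=0$ initially. We integrate \eqref{e2} over the torus and use \eqref{m1} and \eqref{e1}. This gives
\begin{equation}\label{Eineq}
E(t)\le Ct^2\cR(t)+Ct^4+C\int_0^t\big(s\sqrt E+E+s\cR\big)\,ds .
\end{equation}
By \eqref{m1}, $\cR\le C(t+\sqrt E)$. Hence $E(t)\le Ct^3+C\int_0^tE\,ds$, and Gronwall's lemma yields the first two bounds.

Now insert $\int_0^tE\,ds\le Ct^4$ and $Cs\sqrt E\le E/s+C's^3$ into \eqref{Eineq}:
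\[
E(t)\le Ct^2\cR(t)+Ct^4+\int_0^t\Big(Cs\cR+\frac Es\Big)ds .
\]
Divide by $t^3$ and integrate, using
$\int_0^t\sigma^{-3}\int_0^\sigma F\,ds\,d\sigma\le\frac12\int_0^ts^{-2}F\,ds$ for $F\ge0$.
The term $\frac12\int_0^ts^{-3}E\,ds$ that appears on the right is finite and can be absorbed. This proves \eqref{hardy}.
\end{proof}

The polynomial $\phi$ now depends smoothly on $(t,x)$. By \eqref{test}, it satisfies the balance law
\begin{equation}\label{bal}
\partial_t\av{\phi f}+\nabla_x\cdot\av{v\phi f}=S,\qquad S=\av{fD\phi}+\av{\phi Q(f)},
\end{equation}
and $\av{\phi f}=0$ initially.

\begin{lem}\label{lem:bal}
We have $|S|\le C(t|\nabla\beta|+\delta+t^2)$ and
\[
\nabla\beta\cdot\av{v\phi f}\ge ct|\nabla\beta|^2+\frac{cR}{t}-\frac Ct\,\delta\one_{\{\delta>\varepsilon_1|a|\}}-C(\delta+t^2).
\]
\end{lem}

\begin{proof}
By uniqueness, $\phi$ is even about the mean velocity of $g$. It is orthogonal to all quadratic polynomials, and hence to all polynomials of degree at most three. In particular $\av{\phi g}$, $\av{v\phi g}$ and $\av{\phi gDG}$ vanish identically. Therefore
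\[
\av{gD\phi}=\partial_t\av{\phi g}+\nabla_x\cdot\av{v\phi g}-\av{\phi gDG}=0 .
\]
Since $\phi_4=|v|^4$ does not depend on $x$, the degree of $D\phi$ is at most four. By \eqref{m1}, $|\av{fD\phi}|\le C(|a|+\delta)$.

Regard $\av{\phi Q(g)}$ as a smooth function of the density, the mean velocity and the covariance matrix $\Theta$ of $g$. It is invariant under orthogonal conjugation of $\Theta$, and it vanishes whenever $\Theta$ is scalar. Its derivative in $\Theta$ at a scalar matrix is thus a multiple of the trace that vanishes on the identity, so it is zero. Consequently $\av{\phi Q(g)}=O(t^2)$. The bound on $S$ now follows from \eqref{m2}.

At $t=0$, both $g$ and $\phi$ are radial about $u$. By orthogonality to cubic polynomials, we may replace $v$ by $v-u$ in the factor $v_iv_j|v|^2$ of $\av{v_iv_j|v|^2\phi g}$. This matrix therefore equals $(n/d)I$ at $t=0$. Hence
$\av{v\phi g(1+\bar p)}=(n/d)a+O(t^2)$. The second claim follows from \eqref{m4} and \eqref{m5}, because $\nabla\beta=2a/t$.
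\end{proof}

\begin{thm}\label{thm:loceq}
Consider the 5-moment system ($d=1$) or the 14- or 21-moment system ($d=3$), with a collision operator that satisfies Assumption~\ref{ass:Q} with $\gamma=0$. Let $f^0$ be a smooth local Maxwellian \eqref{locmax} with $\nabla\theta\ne0$ almost everywhere. Then there is no $T>0$ for which a bounded entropy solution with initial value $f^0$ exists on $[0,T)$.
\end{thm}

\begin{proof}
Suppose that $f$ is such a solution. For $\Lambda>0$, define
\[
X=e^{\Lambda\beta},\qquad y(t)=\int_0^t\frac1s\int XR\,dx\,ds\ge0 .
\]
By Lemma~\ref{lem:E}, $y$ is Lipschitz continuous. We test \eqref{bal} with $X$ on $(0,t)$. We estimate the term at time $t$ by \eqref{m3} and the other terms by Lemma~\ref{lem:bal}. Since $E\le Ct^3$, we obtain
\begin{equation}\label{ode0}
2ty'(t)\ge t^2I_\Lambda+c\Lambda y(t)-C_\Lambda t^{5/2}-C_\Lambda\int_0^t\frac1s\int\delta\one_{\{\delta>\varepsilon_1|a|\}}\,dx\,ds,
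\end{equation}
where
\[
I_\Lambda=\int X\big(c\Lambda|\nabla\beta|^2-C|\nabla\beta|\big)\,dx
\]
and $c$ and $C$ do not depend on $\Lambda$.

We first choose $\Lambda$. With $z=e^{\Lambda\beta/2}$, the Cauchy--Schwarz inequality gives
\[
\Lambda I_\Lambda\ge4c\|\nabla z\|_{L^2}^2-2C\|z\|_{L^2}\|\nabla z\|_{L^2}.
\]
The set where $\beta$ is maximal has measure zero, so $z/\|z\|_{L^2}\to0$ almost everywhere as $\Lambda\to\infty$. By Rellich's theorem, no sequence of these normalized functions with $\Lambda\to\infty$ is bounded in $H^1$. Hence $\|\nabla z\|_{L^2}/\|z\|_{L^2}\to\infty$. We fix $\Lambda$ so large that $I_\Lambda>0$ and $c\Lambda\ge5$.

Next we estimate the last term in \eqref{ode0}. The measure of $\Omega_s=\{|\nabla\beta|\le\sqrt s\}$ tends to zero as $s\to0$. Outside $\Omega_s$, the condition $\delta>\varepsilon_1|a|$ implies $\delta\le Cs^{-3/2}\delta^2$. Thus
\[
\int\delta\one_{\{\delta>\varepsilon_1|a|\}}\,dx\le|\Omega_s|^{1/2}\sqrt E+Cs^{-3/2}E\le\big(|\Omega_s|^{1/2}+C\sqrt s\big)\Big(s^2+\frac{E}{s^2}\Big).
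\]
By \eqref{hardy}, the last term in \eqref{ode0} is $o(1)(t^2+y(t))$ as $t\to0$.

It follows that $ty'\ge2y+\frac14I_\Lambda t^2$ for almost every small $t$. Equivalently, $(y/t^2)'\ge I_\Lambda/(4t)$. Integrating from $t$ to a fixed small time shows that $y(t)/t^2\to-\infty$ as $t\to0$. This contradicts $y\ge0$.
\end{proof}

\section{The order-\textit{N} case}\label{sec5}

We now allow any $\M$ and $Q$ that satisfy Assumptions~\ref{ass:M} and~\ref{ass:Q}. We construct a state from which the system can be solved backward in time but not forward.

Let $M=(2\pi)^{-d/2}e^{-|v|^2/2}$. For small $\lambda>0$, set
\begin{gather*}
\kappa=\lambda^{3/2},\qquad G=\ln M-\kappa(|v|^{N-2}+Y),\\
a(x)=-\lambda\sin x_1\,e_1,\qquad \zeta(x)=2\sqrt\lambda\,(1-\cos x_1),
\end{gather*}
where $x_1\in[-\pi,\pi]$. The base state $g=e^G$ and the polynomial $\phi$ are independent of $(t,x)$ and even in $v$. With $\bar P$ as in \eqref{ref}, define
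\[
P^*=\bar P-\zeta|v|^N .
\]
Since $|a|^2\le\kappa\zeta$, we have $|a||v|\le\frac12\kappa+\frac12\zeta|v|^2$, and therefore
\begin{equation}\label{Pstar}
P^*\le\ln M-\kappa Y-\tfrac12\zeta|v|^N .
\end{equation}

\begin{lem}\label{lem:Gamma}
Let $\mu=\av{v_1^2|v|^{N-2}\phi g}$. If $\lambda$ is small, then
\[
\Gamma:=\lambda\mu+\av{\phi Q(g)}>0 .
\]
\end{lem}

\begin{proof}
As $\lambda\to0$, the quantities $\phi$, $n$ and $\mu$ converge to the corresponding quantities $\phi^0$, $n_0$ and $\mu_0$ for the weight $M$. Also $|\av{\phi Q(g)}|\le C\|g-M\|_{N+1}\le C\lambda^{3/2}$, with $C$ independent of $\lambda$. It remains to show that $\mu_0>0$.

If $v_1^2|v|^{N-2}\in\M$, then $\mu_0=n_0$ by \eqref{phi}. Otherwise $d=3$, and we write $v_1^2|v|^{N-2}=\frac13|v|^N+\frac23H_2|v|^{N-2}$. The orthogonal projection onto $\M$ in $L^2(M\,dv)$ commutes with rotations. It therefore maps $H_2|v|^{N-2}$ to a polynomial of the form $H_2\chi(|v|^2)$. By \eqref{graded}, this polynomial has degree less than $N$, so it is orthogonal to $\phi^0$. Hence $\mu_0=n_0/3$.
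\end{proof}

We fix such a $\lambda$. From now on, constants may depend on it.

\subsection{The forward problem}

\begin{lem}\label{lem:forward}
There is no bounded entropy solution with initial value $e^{P^*}$ on any interval $[0,T)$.
\end{lem}

\begin{proof}
Suppose that $f$ is one. We enlarge $K$ so that the initial value also satisfies \eqref{K}.

\emph{Step 1: the initial value.} For small $|x_1|$, the function $e^{P^*}$ is near, with $\delta=\zeta$. On the unit sphere it satisfies $b^2\le|a|^2\le\kappa\zeta\le Ak$, so its tail is empty by \eqref{cons}. From \eqref{e1} and \eqref{phif} we get
\begin{equation}\label{init}
|\cE|\le Cx_1^4,\qquad |\av{\phi f}|\le Cx_1^2\qquad\text{at }t=0 .
\end{equation}

\emph{Step 2: the test function.} Let $\ell\to0$, and define the scales
\[
\tau=\ell^{1.9},\qquad r=\ell^{1.7},\qquad L=\ell^{0.99}.
\]
Let $w$ be the probability density on $(0,\infty)\times\T^d$ that is proportional to $\exp(-t/\tau-(1-\cos x_1)/\ell^2)$. It satisfies
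\[
\partial_tw=-\frac w\tau,\qquad \nabla_xw=\frac{a}{\lambda\ell^2}\,w,\qquad \int w(0,x)\,dx=\frac1\tau .
\]
As a test function we use $w$ times a fixed smooth cutoff in time that equals one on $[0,T/2]$ and vanishes near $T$.

Let $\Omega=\{t\le T/2,\ |x_1|\le L\}$. Outside $\Omega$, the test function and its derivatives are smaller than any power of $\ell$. All densities and fluxes are bounded, and so are the sources, once we drop the nonpositive term $\av{Q(f)\ln f}$ there. The complement of $\Omega$ thus contributes $O(\ell^{10})$ below. On $\Omega$ we have $|a|\le L$, so Section~\ref{sec3} applies for small $\ell$. We write
\[
[F]=\int_\Omega Fw\,dx\,dt,\qquad E=[\delta^2],\qquad W=\ell^{-2}[R+|a|Z].
\]
By the scaling of the Gaussian weight,
\begin{equation}\label{gauss}
[1]\to1,\qquad \ell^{-2}[\sin^2x_1]\to1,\qquad [\one_{\{|x_1|\le r\}}]\le Cr/\ell .
\end{equation}

\emph{Step 3: the entropy inequality.} The polynomial $D\bar P=-\lambda\cos x_1\,v_1^2|v|^{N-2}$ has degree at most $N$, and $q\le C$. By \eqref{m1}, the right-hand side of \eqref{e2} is at most $C(\delta+R+L^2)$ on $\Omega$. We test the inequality, multiply by $\tau$, and use \eqref{e1} and \eqref{init}:
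\[
E\le C\Big(L^2[R]+L^4+\frac{\tau L}{\ell^2}\big(E+L[R]+L^4\big)+\tau\big(\sqrt E+[R]+L^2\big)\Big).
\]
Here $\tau L/\ell^2=\ell^{0.89}$ and $[R]\le\ell^2W$. After absorbing the terms that contain $E$, we obtain
\begin{equation}\label{Esmall}
E\le C\ell^{3.8}+C\ell^{1.88}[R]\le C\ell^{3.8}(1+W).
\end{equation}

\emph{Step 4: the balance for $\phi$.} Testing \eqref{sys} with $m=\phi$ and using \eqref{init} gives
\begin{equation}\label{key}
\frac{[a\cdot\av{v\phi f}]}{\lambda\ell^2}+[\av{\phi Q(f)}]\le\frac{[\av{\phi f}]}{\tau}+\frac{CL^2}{\tau}.
\end{equation}
By \eqref{m3} and \eqref{Esmall}, the right-hand side is at most
\[
C\tau^{-1}(\ell^2W+L^2+E)\le C\ell^{0.08}(1+W).
\]
For the left-hand side we use two pointwise bounds. They hold on $\Omega$ because $Z\le C$ and because $|a|\ge cr$ where $|x_1|>r$:
\[
\delta\one_{\{\delta>\varepsilon_1|a|\}}\le r\one_{\{|x_1|\le r\}}+\frac{C\delta^2}{r},\qquad
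Z\le C\one_{\{|x_1|\le r\}}+\frac{C|a|Z}{r}.
\]
Since $g$ and $\phi$ are even, $a\cdot\av{v\phi g(1+\bar p)}=\mu|a|^2$. Hence \eqref{m4}, \eqref{m5}, \eqref{gauss} and \eqref{Esmall} give
\begin{align*}
\frac{[a\cdot\av{v\phi f}]}{\lambda\ell^2}
&\ge\lambda\mu-o(1)+cW-\frac{C}{\ell^2}\Big(L\sqrt E+L^3+\frac{r^2}{\ell}+\frac Er\Big)\\
&\ge\lambda\mu-o(1)+cW-C\ell^{0.1}(1+W).
\end{align*}
Similarly, \eqref{m2} gives
\[
[\av{\phi Q(f)}]\ge\av{\phi Q(g)}-o(1)-C\Big(L+\sqrt E+\frac r\ell+\frac{\ell^2}{r}W\Big).
\]
Inserting these bounds into \eqref{key}, we arrive at $\Gamma+cW\le o(1)(1+W)$. Since $\Gamma>0$ and $0\le W<\infty$, this is false for small $\ell$.
\end{proof}

\subsection{The backward problem}

The exponent $P^*$ touches the boundary of $\M_c$ at $x_1=0$, so the local existence theory does not apply directly. We first extend the coefficients across the boundary.

\begin{lem}\label{lem:backward}
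If $\lambda$ is small, then for all small $T>0$ there is $\tilde P\in C^\infty([-T,0]\times\T^d;\M)$ such that $\tilde P(0)=P^*$, $e^{\tilde P}\le eM$, and $e^{\tilde P}$ solves \eqref{sys}. Moreover $\tilde P(t,x)\in\M_c^\circ$ for $t<0$.
\end{lem}

\begin{proof}
The set
\[
\mathcal C=\{P\in\M:\ \|P-\ln M\|\le1,\ \ P\le1+\ln M\text{ on }\R^d\}
\]
is compact and convex and has nonempty interior. It contains the values of $P^*$ if $\lambda$ is small. Let $\mathbf m$ be a basis of $\M$, and write $P=\alpha\cdot\mathbf m$. For smooth functions of $(t,x_1)$ with values in $\mathcal C$, the system \eqref{sys} reads
\begin{equation}\label{symm}
\av{\mathbf m\otimes\mathbf m\,e^P}\,\partial_t\alpha+\av{v_1\mathbf m\otimes\mathbf m\,e^P}\,\partial_{x_1}\alpha=\av{\mathbf m\,Q(e^P)} .
\end{equation}
By dominated convergence and Assumption~\ref{ass:Q}, the coefficients are continuous on $\mathcal C$ and have bounded derivatives of all orders in its interior. Such functions on a bounded Lipschitz domain have $C^\infty$ extensions to the whole space \cite[Chapter VI]{Stein}. We extend them, keeping both matrices symmetric. The first matrix stays positive definite on a neighborhood of $\mathcal C$.

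A symmetric hyperbolic system with smooth coefficients and smooth periodic data has a smooth solution for short positive and negative times \cite{Kato,Majda}. Let $\tilde P$ be the solution of the extended system with $\tilde P(0)=P^*$. It suffices to show that $\tilde P(-\sigma,x)\in\mathcal C\cap\M_c^\circ$ for small $\sigma>0$.

Put $\psi=\tilde P(-\sigma)-P^*$, so that $\|\psi\|\le C\sigma$. At $t=0$ and $x_1=0$ we have $\tilde P=G\in\mathcal C$. Taking the component of \eqref{symm} along $\phi$ there, and using \eqref{phi}, we find
\[
n\,\partial_t\tilde P_N(e_1)=\av{\phi g\,\partial_t\tilde P}=\Gamma>0 .
\]
Hence there is $\eta>0$ such that $\psi_N(e_1)\le-2c\sigma$ for $|x_1|\le\eta$ and small $\sigma$. It follows that $\psi_N-\kappa Y\le-c\sigma|v|^N$ there. This is immediate in type I. In type II it holds because, by \eqref{Y},
\[
\psi_N(\omega)-\kappa Y(\omega)\le-2c\sigma+C\sigma|\omega'|-c'|\omega'|^2\le-2c\sigma+C\sigma^2 .
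\]
For $|x_1|\ge\eta$, the function $\zeta$ is bounded below by a positive constant. In both regions, therefore, $\tilde P_N(-\sigma)$ is negative on the sphere, and \eqref{Pstar} gives
\[
\tilde P(-\sigma)\le\ln M-c\sigma|v|^N+C\sigma(1+|v|)^{N-1}\le\ln M+C\sigma .
\]
For small $\sigma$ this proves the claim.
\end{proof}

\begin{thm}\label{thm:all}
Let $d\in\{1,3\}$, and let $\M$ and $Q$ satisfy Assumptions~\ref{ass:M} and~\ref{ass:Q}. For every $j\in\mathbb N$ and $\varepsilon>0$, there are $T\in(0,\varepsilon)$ and $P^0\in C^\infty(\T^d;\M_c^\circ)$ with $\|P^0-\ln M\|_{C^j}<\varepsilon$ such that the following hold for the initial value $e^{P^0}$.
\begin{itemize}
\item[(i)] The system \eqref{sys}--\eqref{ansatz} has a solution $\tilde f\le eM$ that is smooth on $[0,T]\times\T^d$. It is the only bounded entropy solution on $[0,T)$.
\item[(ii)] There is no bounded entropy solution on $[0,T')$ for any $T'>T$.
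\end{itemize}
\end{thm}

\begin{proof}
We have $\|P^*-\ln M\|_{C^j}=O(\sqrt\lambda)$. Choose $\lambda$ small and then $T$ small, and set $P^0=\tilde P(-T)$ and $\tilde f(t)=\exp\tilde P(t-T)$. Because $\ln\tilde f\in\M$, this solution satisfies \eqref{ent} with equality. Statement (i) follows from Lemmas~\ref{lem:backward} and~\ref{lem:unique}.

Suppose that $f$ is a bounded entropy solution on $[0,T')$ with $T'>T$. By (i), $f=\tilde f$ on $(0,T)$. In the weak formulation for $f$, we may integrate by parts on $(0,T)$, where \eqref{sys} and \eqref{ent} hold classically and with equality. What remains says that $f(T+\cdot)$ is a bounded entropy solution with initial value $e^{P^*}$. This contradicts Lemma~\ref{lem:forward}.
\end{proof}

In one dimension, the solutions provided by the $BV$ theory of hyperbolic systems are Lipschitz continuous in time with values in $L^1$. For such solutions no bound on the closing flux has to be assumed.

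\begin{corollary}\label{cor:lip}
Let $d=1$. Theorem~\ref{thm:all}(ii) remains true if the bound on $\Phi(f)$ in \eqref{K} is replaced by the conditions that $\av{v^{N+1}f}$ is integrable and that the moments $\av{v^if}$, $0\le i\le N$, are Lipschitz continuous from $[0,T')$ to $L^1(\T)$.
\end{corollary}

\begin{proof}
Suppose that $f$ is such a solution, and let $F=\av{v^{N+1}f}$. The equation $\partial_xF=\av{v^NQ(f)}-\partial_t\av{v^Nf}$ shows that the total variation of $F(t,\cdot)$ is bounded uniformly for almost every $t$. Let $t_1\in[0,T]$ be the largest time such that the moments of $f$ and $\tilde f$ agree on $[0,t_1]$. For $x$ in a neighborhood of $\pi$, the exponent of $\tilde f(t_1,x)$ lies in $\M_c^\circ$.

The map from $P$ to its moments is injective on $\M_c$, since $\av{(P-P')(e^P-e^{P'})}>0$ for $P\ne P'$. It is also a local diffeomorphism on $\M_c^\circ$. The flux is therefore bounded on a neighborhood of the moment vector of $\tilde f(t_1,\pi)$. By continuity in $L^1$, for all $t$ close to $t_1$ the moments of $f(t,\cdot)$ lie in this neighborhood on a set of positive measure. Together with the bound on the variation, this shows that $F$ is bounded on $(0,t_2)\times\T$ for some $t_2>t_1$. If $t_1<T$, then Lemma~\ref{lem:unique} contradicts the choice of $t_1$. If $t_1=T$, then we contradict Theorem~\ref{thm:all}(ii).
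\end{proof}

\section*{Conclusion}

In one and three dimensions, no maximum entropy system of order four or higher has a positive existence time for bounded entropy solutions that is uniform over smooth interior data near a Maxwellian. For the 5-, 14- and 21-moment systems with BGK collisions or cutoff Maxwell molecules, existence fails at once for every smooth local equilibrium whose temperature gradient is nonzero almost everywhere. Thus the smallness of the degenerate set does not allow bounded entropy solutions to avoid it. An existence theory near equilibrium has to change the closure, as is done for instance in \cite{AvB}, or extend it to degenerate moments, or work with a wider class of solutions.

Two questions remain open. Apart from Corollary~\ref{cor:lip}, we have not excluded weak solutions that violate \eqref{K}, for example solutions whose closing flux is integrable but unbounded. We also have not shown that Theorem~\ref{thm:loceq} extends to hard spheres or to the other moment spaces, for which we have only Theorem~\ref{thm:all}.

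\end{document}
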